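\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{lemmaun}{Lemma}
\theoremstyle{definition}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BB}{\mathcal B}
\newcommand{\COP}{\mathrm{COP}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Means of Blaschke products in the little Bloch space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit ball of the algebra $H^\infty\cap\BB_0$ of bounded little Bloch functions is the uniformly closed convex hull of the Blaschke products that it contains. More precisely, if $X$ is any closed subspace between $H^\infty\cap\BB_0$ and $H^\infty$ and if $n\geq 3$, then every $f\in X$ with $\|f\|_\infty\leq 1-2/n$ is a uniform limit of means of $n$ Blaschke products belonging to $X$. The constant $1-2/n$ is optimal. We also treat hyperbolic contractions of the disc and the ball algebra of $\C^N$.
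\end{abstract}

\maketitle

\section{Introduction and main results}

The aim of this note is to recover the bounded functions of the little Bloch space, in the uniform norm, from the Blaschke products of that space, and to determine how many Blaschke products are needed.

Let $\D$ be the unit disc, $\T$ the unit circle and $m$ the normalised Lebesgue measure on $\T$. The algebra $H^\infty$ of bounded holomorphic functions on $\D$ is viewed, through radial limits, as a subalgebra of $L^\infty=L^\infty(m)$. A function of $H^\infty$ is inner if it has modulus $1$ almost everywhere on $\T$. For $f$ holomorphic on $\D$, we write
\[
Df(z):=(1-|z|^2)|f'(z)|\quad\text{and}\quad \|f\|_{\BB}:=|f(0)|+\sup_{z\in\D}Df(z).
\]
The little Bloch space $\BB_0$ is the Banach space, for this norm, of those $f$ such that $Df(z)\to0$ as $|z|\to1$. When $f$ maps $\D$ into $\D$, its hyperbolic derivative is
\[
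D^*f:=\frac{Df}{1-|f|^2},
\]
and $D^*f\leq 1$ by the Schwarz--Pick lemma. It follows that $\|f\|_{\BB}\leq2\|f\|_\infty$ on $H^\infty$, and that
\[
\COP:=H^\infty\cap\BB_0
\]
is a closed subalgebra of $H^\infty$. The name stands for \emph{constant on parts}: these are the functions that are constant on each Gleason part of $H^\infty$ other than $\D$ (see \cite{Bishop1990}).

Approximation by convex combinations of Blaschke products has a long history. Fisher \cite{Fisher} showed that the unit ball of the disc algebra is the closed convex hull of the finite Blaschke products, and Marshall \cite{Marshall} that the unit ball of $H^\infty$ is the closed convex hull of all Blaschke products. Chang and Marshall \cite{ChangMarshall} extended this to the subalgebras of $H^\infty$ attached to Douglas algebras. Garnett and Nicolau \cite{GarnettNicolau} proved that the interpolating Blaschke products already generate $H^\infty$ (see also \cite{Oyma}). Such statements do not hold in every natural subalgebra. For instance, $H^\infty\cap\mathrm{VMOA}$ is larger than the disc algebra, and its only inner functions are the finite Blaschke products.

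The algebra $\COP$ lies outside the scope of these theorems, because it contains no infinite interpolating Blaschke product. Even the existence of one infinite Blaschke product in $\BB_0$ is not obvious. It is due to Sarason \cite{Sarason}, and Stephenson \cite{Stephenson} gave a geometric construction. Bishop described the functions of $\COP$ through their canonical factorisation \cite{Bishop1990} and found an indestructible Blaschke product of infinite degree among them \cite{Bishop1993}. Later, Smith \cite{Smith} and Aleksandrov, Anderson and Nicolau \cite{AAN} built inner functions whose hyperbolic derivative tends to $0$ at the boundary. As far as we know, it has remained open whether the inner functions of $\BB_0$ are numerous enough to generate $\COP$.

\medskip

Our main result answers this question positively, in a sharp quantitative form, for $\COP$ and for every space above it.

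\begin{maintheorem}
Let $X$ be a closed subspace of $H^\infty$ that contains $\COP$, and let $n\geq3$.
\begin{enumerate}
\item For any $f\in X$ with $\|f\|_\infty\leq1-2/n$ and any $\ve>0$, there exist Blaschke products $B_1,\ldots,B_n\in X$ such that
\[
\Big\|f-\frac{B_1+\cdots+B_n}{n}\Big\|_\infty\leq\ve .
\]
In particular, the closed unit ball of $X$ is the closed convex hull of the Blaschke products in $X$.
\item If $f\in\COP$, one can also require that $D^*B_j(z)\to0$ as $|z|\to1$, for every $j$.
\item Assertion (1) fails for any constant larger than $1-2/n$, even if arbitrary inner functions are allowed. For $n=2$, it fails for any positive constant.
\end{enumerate}
\end{maintheorem}

The theorem appears to be new even for $X=H^\infty$. In the classical proof of Marshall's theorem \cite{Marshall,BGM}, the number of Blaschke products grows without bound as $\ve\to0$. Here we see that every function in the unit ball of $H^\infty$ is a uniform limit of sums of \emph{three} Blaschke products, and that two are not enough. The constant is the one found by Kadison and Pedersen \cite{KP}, who proved that an element of norm less than $1-2/n$ in a unital $C^*$-algebra is a mean of $n$ unitaries. In contrast with their result, the error $\ve$ cannot be removed. Indeed, linear combinations of inner functions have pseudocontinuations of bounded type, whereas $e^z$ does not \cite{DSS}.

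\medskip

We now outline the proof. Marshall's argument produces inner functions as extremal solutions of interpolation problems, and gives no control on their derivatives. We shall instead build $B_1,\ldots,B_n$ together, by successive corrections, in the spirit of Aleksandrov's construction of inner functions in the ball \cite{Aleksandrov,RudinCBMS}. Each correction must be tiny in the Bloch norm and have almost prescribed boundary values. This is made possible by the following statement (see Lemma \ref{lem-simul} for the full version).

\begin{lemmaun}[Simultaneous approximation up to an inner factor]
For any $\vp\in L^\infty$ and any $\ve>0$, there exist an inner function $w$ and a function $g\in\COP$ such that
\[
\|g\|_{\BB}<\ve\quad\text{and}\quad\|g-w\vp\|_\infty<\ve .
\]
\end{lemmaun}

To make Bloch norms small, we compose with the inner functions of \cite{AAN}. This device was used by Limani \cite{Limani} in the disc, and by Charpentier, Espoullier and Zarouf \cite{CEZ} in the ball and the polydisc, to approximate a continuous function outside a set of small measure. No exceptional set can be tolerated in our problem, and the factor $w$ is the price paid for removing it. This factor turns out to be harmless, because it serves as the variable of an analytic disc. The remaining task is then geometric: we need discs in $\D^n$, with boundary in $\T^n$, along which the sum of the coordinates is constant. They are obtained from a quadratic equation, and this is where the number $n-2$ appears.

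\medskip

Section 2 contains the simultaneous approximation results. In Section 3 we deduce an abstract existence theorem for Blaschke products, and then the main theorem. Section 4 gathers some other applications of the method.

\begin{notations}
We endow $\C^n$ with the norm $|\xi|=\max_j|\xi_j|$. For a holomorphic map $x=(x_1,\ldots,x_n)$, the quantities $Dx$, $\|x\|_{\BB}$ and $\|x\|_\infty$ are the maxima of the corresponding quantities for the coordinates. The symbol $\lesssim$ denotes an inequality up to a multiplicative constant.
\end{notations}

\section{Simultaneous approximation up to an inner factor}

This section is devoted to the following lemma.

\begin{lemma}\label{lem-simul}
Let $\vp_1,\ldots,\vp_q\in L^\infty$ and $\ve>0$. There exist an inner function $w\in\BB_0$ with $\|w\|_{\BB}<\ve$, and functions $g_1,\ldots,g_q\in\COP$, such that for every $i$,
\begin{enumerate}[(i)]
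\item $\|g_i\|_{\BB}<\ve$;
\item $\|g_i-w\vp_i\|_\infty<\ve$.
\end{enumerate}
\end{lemma}

Two known theorems enter the proof.

\begin{theorem}[Douglas--Rudin \cite{DR}]\label{thm-DR}
The linear span of the quotients of inner functions is norm dense in $L^\infty$.
\end{theorem}

\begin{theorem}[Aleksandrov--Anderson--Nicolau {\cite[Theorem 1]{AAN}}]\label{thm-AAN}
For any $\eta>0$, there exists an inner function $\Phi$ such that $\Phi(0)=0$ and $D^*\Phi\leq\eta$ on $\D$.
\end{theorem}

The normalisation $\Phi(0)=0$ is obtained by composing with an automorphism of $\D$, which does not change $D^*\Phi$. For any holomorphic $b:\D\to\D$, the Schwarz--Pick lemma then gives
\begin{equation}\label{eq-comp}
|\Phi\circ b|\leq|b|\quad\text{and}\quad D(\Phi\circ b)\leq\eta .
\end{equation}
Moreover, $\Phi\circ b$ is inner whenever $b$ is inner.

We shall multiply a given inner function into $\BB_0$ by means of an infinite product. Its factors are supplied by the next lemma. The use of tails of Blaschke products for such purposes goes back to Axler \cite{Axler}; see also \cite{Bishop1990} for related constructions in $\BB_0$.

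\begin{lemma}\label{lem-factor}
Let $u$ be inner and $0<\delta<1$. There exists an inner function $t$ such that $t(0)\in(1-\delta,1]$, $Dt\leq\delta$ on $\D$, and $|t|(1-|u|^2)\leq\delta$ outside a compact subset of $\D$.
\end{lemma}

\begin{proof}
If $u$ is constant or is a finite Blaschke product, take $t=1$. Otherwise, Frostman's theorem \cite[Theorem II.6.4]{Garnett} gives an automorphism $M$ of $\D$ such that $b=M\circ u$ is an infinite Blaschke product. On the set $\{1-|u|^2\geq\delta\}$, the function $|b|$ is bounded away from $1$. Hence $|b|^k\leq\delta/2$ on this set, for some integer $k$.

Let $\Phi$ be given by Theorem \ref{thm-AAN} with $\eta=\delta$. After a rotation of the variable, $|\Phi(s)|\to1$ as $s\to1^-$. Remove finitely many zeros from $b^k$, and normalise the remaining Blaschke product $b_1$ so that $b_1(0)>0$. If enough zeros are removed, $b_1(0)$ is so close to $1$ that $|\Phi(b_1(0))|>1-\delta$. We set $t=\gamma\,\Phi\circ b_1$, where $\gamma\in\T$ makes $t(0)$ positive.

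By \eqref{eq-comp}, $Dt\leq\delta$ on $\D$, and $|t|\leq|b_1|\leq2|b|^k$ outside a compact set. At each point outside this set, one of the numbers $|t|$ and $1-|u|^2$ is thus at most $\delta$.
\end{proof}

\begin{lemma}\label{lem-mult}
Let $u$ be inner and $0<\ve<1$. There exists an inner function $v$ such that $v\theta\in\BB_0$ and $\|v\theta\|_{\BB}<\ve$ for every inner divisor $\theta$ of $u$.
\end{lemma}

\begin{proof}
Put $\delta_k=2^{-k-2}\ve$ and $u_0=u$. Choose an integer $d$ such that $s^d(1-s^2)\leq\delta_0$ for $s\in[0,1]$, and let $v_0(z)=\Phi(zu(z)^d)$, where $\Phi$ corresponds to $\eta=\delta_0$. By \eqref{eq-comp},
\[
v_0(0)=0,\qquad Dv_0\leq\delta_0\quad\text{and}\quad|v_0|(1-|u_0|^2)\leq\delta_0\quad\text{on }\D .
\]
For $k\geq1$, define inductively $u_k=uv_0\cdots v_{k-1}$, and let $v_k$ be given by Lemma \ref{lem-factor} for $u_k$ and $\delta_k$.

Since $\|v_k-1\|_2^2=2-2v_k(0)\leq2\delta_k$ for $k\geq1$, each product $V_k=\prod_{l\geq k}v_l$ converges in $H^2$. Its limit is therefore inner, and it satisfies $|V_k|\leq|v_k|$ and $DV_k\leq\sum_{l\geq k}\delta_l=2\delta_k$. We set $v=V_0$.

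If $\theta$ divides $u$, then $\theta_k=\theta v_0\cdots v_{k-1}$ divides $u_k$, so that $D\theta_k\leq1-|\theta_k|^2\leq1-|u_k|^2$. As $v\theta=\theta_kV_k$, we get
\[
D(v\theta)\leq|v_k|(1-|u_k|^2)+2\delta_k,\qquad k\geq0 .
\]
For $k=0$, this yields $\|v\theta\|_{\BB}\leq3\delta_0<\ve$. For $k\geq1$, it yields $D(v\theta)\leq3\delta_k$ outside a compact set. Hence $v\theta\in\BB_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-simul}]
We may assume that $\ve<1$. By Theorem \ref{thm-DR}, each $\vp_i$ is at distance less than $\ve$ from a finite sum $\sum_jc_{ij}\alpha_{ij}/\beta_{ij}$, with $c_{ij}\in\C$ and $\alpha_{ij},\beta_{ij}$ inner. Let $\beta=\prod_{i,j}\beta_{ij}$ and $\theta_{ij}=\alpha_{ij}\beta/\beta_{ij}$. These inner functions all divide $u=\beta\prod_{i,j}\alpha_{ij}$. Let $v$ be given by Lemma \ref{lem-mult} for $u$ and $\ve/(1+\sum_{i,j}|c_{ij}|)$. Then $w=v\beta$ and $g_i=\sum_jc_{ij}v\theta_{ij}$ have the required properties.
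\end{proof}

In the next section, the lemma will be used in the following form.

\begin{cor}\label{cor-simul}
Let $P(\zeta,\lambda)=\sum_{k=1}^d\vp_k(\zeta)\lambda^k$, with $\vp_k\in(L^\infty)^n$, let $h\in(H^\infty)^n$ and let $\ve>0$. There exist an inner function $w$ and a map $g\in\COP^n$ such that
\[
\|w\|_{\BB}<\ve,\qquad\|g\|_{\BB}<\ve,\qquad\sup_{\D}\,|g|\,Dh<\ve,\qquad\|g-P(\cdot,w(\cdot))\|_\infty<\ve .
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem-simul}, with some $\eta\in(0,1)$ in place of $\ve$, to all the coordinates $\vp$ of the maps $\vp_k$ and to all the products $\vp h_j$. We obtain $w$ and functions $g_\vp$, $g_{\vp h_j}$. Let $g$ be the result of replacing each term $\vp\lambda^k$ of $P$ by $g_\vp w^{k-1}$. Then $g\in\COP^n$ and, with constants depending only on $P$ and $h$,
\[
\|g\|_{\BB}\lesssim\eta\quad\text{and}\quad\|g-P(\cdot,w(\cdot))\|_\infty\lesssim\eta .
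\]
Next, $\|h_jg_\vp-g_{\vp h_j}\|_\infty\lesssim\eta$, whence $D(h_jg_\vp)\lesssim\eta$. Therefore
\[
|g_\vp|\,Dh_j\leq D(h_jg_\vp)+|h_j|\,Dg_\vp\lesssim\eta ,
\]
and so $|g|\,Dh\lesssim\eta$. It remains to take $\eta$ small.
\end{proof}

\section{Means of Blaschke products}

All our results in the disc are instances of one abstract theorem, which we present first. A Blaschke product $b$ is \emph{indestructible} if $M\circ b$ is a Blaschke product for every automorphism $M$ of $\D$. By a \emph{Blaschke disc}, we mean a map $\psi:\D\to\D^n$ whose coordinates are indestructible Blaschke products. Given an open set $U\subset\C\times\C^n$, we define
\[
\widehat U:=\big\{(a,\psi(0)):\ \psi\text{ is a Blaschke disc and }\{a\}\times\overline{\psi(\D)}\subset U\big\}.
\]
Such sets of centres of discs are familiar from Poletsky's theory \cite{Poletsky}.

Clearly $\widehat U\subset U\cap(\C\times\D^n)$. The set $\widehat U$ is open, as one sees by composing the coordinates of $\psi$ on the left with automorphisms of $\D$ close to the identity. Composing $\psi$ on the right with automorphisms, one also sees that
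\begin{equation}\label{eq-disc}
\{a\}\times\psi(\D)\subset\widehat U\quad\text{for all $a$ and $\psi$ as in the definition of $\widehat U$.}
\end{equation}
For $f\in L^\infty$ and $x\in(H^\infty)^n$, let $R(f,x)\subset\C\times\C^n$ denote the essential range of $(f,x)$ on $\T$. It is compact, so the inclusion $R(f,x)\subset\widehat U$ forces $\|x\|_\infty<1$.

\begin{theorem}\label{thm-abstract}
Let $n\geq1$, let $U\subset\C\times\C^n$ be open, and let $f\in L^\infty$ and $x\in(H^\infty)^n$ satisfy $R(f,x)\subset\widehat U$. For any $\ve>0$, there exists an $n$-tuple $B=(B_1,\ldots,B_n)$ of non-constant Blaschke products such that
\begin{enumerate}
\item $(f,B)\in\overline U$ almost everywhere on $\T$;
\item $B-x\in\COP^n$ and $\|B-x\|_{\BB}\leq\ve$;
\item $D^*B_j\leq D^*x_j+\ve$ on $\D$, for every $j$;
\item if $x\in\COP^n$, then $D^*B_j(z)\to0$ as $|z|\to1$, for every $j$.
\end{enumerate}
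\end{theorem}

To detect Blaschke products, we use the functional
\[
L(y):=\sup_{0<r<1}\int_\T\log|y(r\zeta)|\,dm(\zeta),\qquad y\in H^\infty,
\]
in which the integral is a non-decreasing function of $r$. A function $y$ with $\|y\|_\infty\leq1$ is a Blaschke product (possibly a unimodular constant) if and only if $L(y)=0$ \cite[Theorem II.2.4]{Garnett}. The functional $L$ is lower semicontinuous for the Bloch norm, because for $y\not\equiv0$ the supremum may be restricted to circles on which $y$ has no zero.

We also need Rudin's extension of Frostman's theorem \cite{RudinFrostman}: if $y\in H^\infty$, then $y-\alpha$ has no singular inner factor for all $\alpha\in\C$ outside a set of logarithmic capacity zero. For those $\alpha$,
\begin{equation}\label{eq-frostman}
L(y-\alpha)=\int_\T\log|y-\alpha|\,dm .
\end{equation}

The next lemma performs one correction. It matters that $\delta$ is chosen before $\eta$.

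\begin{lemma}\label{lem-step}
Let $U$, $f$ and $x$ be as in Theorem \ref{thm-abstract}, let $h\in(H^\infty)^n$ and let $\ve>0$. There exists $\delta>0$ such that, for any $\eta>0$, one can find $y\in(H^\infty)^n$ with
\begin{enumerate}[(a)]
\item $R(f,y)\subset\widehat U$ and $\|y\|_\infty\leq1-\delta$;
\item $y-x\in\COP^n$, $\|y-x\|_{\BB}<\eta$ and $\sup_\D|y-x|\,Dh<\eta$;
\item $L(y_j)>-\ve$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the open set of all $(a,\xi)\in\widehat U$ such that $\xi_1\cdots\xi_n\neq0$. Fix $(a,\xi)\in R(f,x)$, and let $\psi$ be a corresponding Blaschke disc, with $\psi(0)=\xi$. Choose $r<1$ such that, for every $j$, the function $\psi_j$ has no zero on $r\T$ and $\int_\T\log|\psi_j(r\lambda)|\,dm(\lambda)>-\ve/2$. By \eqref{eq-disc}, the compact set $\{a\}\times\psi(r\T)$ lies in $G$.

Let $Q$ be a Taylor polynomial of high degree of $\lambda\mapsto\psi(r\lambda)-\xi$, and let $V$ be a small compact neighbourhood of $(a,\xi)$. Then $Q(0)=0$ and, for all $(a',\xi')\in V$ and all $j$,
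\begin{equation}\label{eq-local}
\{a'\}\times(\xi'+Q(\T))\subset G\quad\text{and}\quad\int_\T\log|\xi'_j+Q_j|\,dm>-\frac\ve2 .
\end{equation}
Finitely many such neighbourhoods $V^1,\ldots,V^q$, with polynomial maps $Q^1,\ldots,Q^q$, cover $R(f,x)$. Up to a null set, we can partition $\T$ into measurable sets $E^i$ such that $(f,x)\in V^i$ on $E^i$. We put
\[
P(\zeta,\lambda)=Q^i(\lambda),\qquad\zeta\in E^i .
\]
By \eqref{eq-local}, for almost every $\zeta$ and every $\lambda\in\T$, the point $(f(\zeta),x(\zeta)+P(\zeta,\lambda))$ belongs to a fixed compact subset of $G$. Let $K\subset G$ be a compact neighbourhood of that subset, and choose $\delta>0$ such that $|\xi|\leq1-\delta$ for all $(a,\xi)\in K$.

Let $w_\nu$ and $g^\nu$ be given by Corollary \ref{cor-simul} for $P$, $h$ and the accuracy $1/\nu$. Consider
\[
F_j(\zeta,\lambda)=\log|x_j(\zeta)+P_j(\zeta,\lambda)|,\qquad\zeta,\lambda\in\T .
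\]
This function is bounded and Lipschitz in $\lambda$, uniformly in $\zeta$. It is thus the uniform limit of its Fej\'er means in $\lambda$, which are trigonometric polynomials with coefficients in $L^\infty$. Since $w_\nu\to0$ locally uniformly on $\D$, we have $w_\nu^k\to0$ weak-star in $L^\infty$ for every integer $k\neq0$. Consequently,
\[
\lim_{\nu\to\infty}\int_\T F_j(\zeta,w_\nu(\zeta))\,dm(\zeta)=\int_\T\int_\T F_j\,dm\,dm\geq-\frac\ve2 .
\]

Now let $\eta>0$. Recall that $g^\nu-P(\cdot,w_\nu(\cdot))\to0$ in $(L^\infty)^n$, and that $\log|\xi_j|$ is uniformly continuous on $K$. For $\nu$ large, the map $y=x+g^\nu$ therefore satisfies (b), the set $R(f,y)$ lies in the interior of $K$, and $\int_\T\log|y_j|\,dm>-\ve$ for every $j$. These properties persist if we subtract a small constant vector from $y$. By \eqref{eq-frostman}, this vector can be chosen so that (c) holds.
\end{proof}

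\begin{proof}[Proof of Theorem \ref{thm-abstract}]
Fix $0<\tau<\min(1/8,\ve/12)$, and set $x^0=x$ and $\delta_0=1-\|x\|_\infty$. We construct inductively maps $x^k$ such that $R(f,x^k)\subset\widehat U$, $x^k-x\in\COP^n$, $\|x^k\|_\infty\leq1-\delta_k$ and, for $k\geq1$, $L(x^k_j)>-2^{-k}$ for every $j$. Once $x^k$ is known, with $k\geq1$, lower semicontinuity provides $\rho_k>0$ such that
\begin{equation}\label{eq-rho}
y\in(H^\infty)^n,\ \|y-x^k\|_{\BB}\leq\rho_k\quad\Longrightarrow\quad L(y_j)>-2^{-k}\ \text{ for every }j .
\end{equation}
We also put $\rho_0=1$.

Assume that $x^k$ has been built. Lemma \ref{lem-step}, applied to $x^k$ with $h=x$ and with $2^{-k-1}$ in place of $\ve$, gives a number $\delta_{k+1}$, which we may take at most $\delta_k$. Let
\[
\tau_k=2^{-k}\tau\,\delta_{k+1}.
\]
Choose $r_k\in(1-2^{-k},1)$, larger than the previous radii, such that $D(x^k-x)(z)\leq\tau_k$ for $|z|>r_k$, and define
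\[
\Omega_k=\{|z|\leq r_k\}\cup\{z\in\D:\ Dx(z)\geq\tau_k\}.
\]
Taking $\eta$ small enough in Lemma \ref{lem-step}, we get a map $x^{k+1}$ with the announced properties, and such that
\[
\|x^{k+1}-x^k\|_{\BB}\leq\min\Big(\tau_k,\ 2^{-k-1}\min_{l\leq k}\rho_l\Big)\quad\text{and}\quad|x^{k+1}-x^k|\leq\tau_k\ \text{ on }\Omega_k .
\]

The sets $\Omega_k$ increase to $\D$, and $\sum_{l\geq k}\tau_l\leq2\tau_k$. Hence $(x^k)_k$ converges in the Bloch norm to a map $B$ with $\|B\|_\infty\leq1$, and for every $k\geq0$,
\begin{equation}\label{eq-tail}
\|B-x^k\|_{\BB}\leq\min(2\tau_k,\rho_k)\quad\text{and}\quad|B-x^k|\leq2\tau_k\ \text{ on }\Omega_k .
\end{equation}
Since $\BB_0$ is complete, (2) follows. By \eqref{eq-rho} we have $L(B_j)=0$, so each $B_j$ is a Blaschke product. Moreover, $x^k_j\to B_j$ weakly in $H^2$ and $\|x_j^k\|_2\leq1=\|B_j\|_2$, so the convergence holds in norm. A subsequence of $(x^k)_k$ thus converges to $B$ almost everywhere on $\T$, which proves (1).

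It remains to estimate the hyperbolic derivatives. On $\Omega_{k+1}\setminus\Omega_k$, we deduce from \eqref{eq-tail} that
\[
DB\leq Dx+D(x^k-x)+D(B-x^k)\leq4\tau_k
\]
and that $1-|B|\geq\delta_{k+1}-2\tau_{k+1}\geq\delta_{k+1}/2$. Therefore
\begin{equation}\label{eq-hyp}
D^*B_j\leq8\cdot2^{-k}\tau\quad\text{on }\Omega_{k+1}\setminus\Omega_k .
\end{equation}
On $\Omega_0$, both $|B-x|$ and $D(B-x)$ are at most $2\tau\delta_0\leq2\tau(1-|x_j|^2)$. It follows that $1-|B_j|^2\geq(1-4\tau)(1-|x_j|^2)$ there. In particular $B_j$ is not constant, and
\[
D^*B_j\leq\frac{D^*x_j+2\tau}{1-4\tau}\leq D^*x_j+12\tau\quad\text{on }\Omega_0 .
\]
Together with \eqref{eq-hyp}, this gives (3). Finally, if $x\in\COP^n$, every $\Omega_k$ is compact, and (4) follows from \eqref{eq-hyp}.
\end{proof}

\subsection{Approximation by means of $n$ Blaschke products}

To apply Theorem \ref{thm-abstract}, we need Blaschke discs whose coordinates have a prescribed sum, and whose centre depends linearly on that sum. We start from averages of M\"obius maps, as in \cite{BGM}. For an integer $p\geq1$ and $c\in\D$, let $\omega=e^{2\pi i/p}$ and
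\[
b_j(\lambda)=\frac{c-\omega^j\lambda}{1-\bar c\,\omega^j\lambda}=c-(1-|c|^2)\sum_{k\geq1}\bar c^{\,k-1}\omega^{jk}\lambda^k,\qquad1\leq j\leq p .
\]
Summing over $j$, we find
\begin{equation}\label{eq-mobius}
b_1+\cdots+b_p=pc-g,\quad\text{where}\quad g(\lambda)=p(1-|c|^2)\frac{\bar c^{\,p-1}\lambda^p}{1-\bar c^{\,p}\lambda^p}.
\end{equation}
Since $1-|c|^p\geq p|c|^{p-1}(1-|c|)$, we have
\begin{equation}\label{eq-two}
|g|\leq1+|c|<2\quad\text{on }\overline\D .
\end{equation}
This bound allows us to absorb the error $g$ with exactly two more coordinates.

\begin{lemma}\label{lem-model}
Let $n\geq3$ and $c\in\D$. There exists a Blaschke disc $\psi:\D\to\D^n$ such that $\psi(0)=(c,\ldots,c,0,0)$ and $\psi_1+\cdots+\psi_n\equiv(n-2)c$.
\end{lemma}

\begin{proof}
We use the above notation with $p=n-2$. If $g\equiv0$, it suffices to take $\psi(\lambda)=(b_1(\lambda),\ldots,b_p(\lambda),\lambda,-\lambda)$. Otherwise $g$ has no zero on $\T$, and $g/\bar g$ coincides on $\T$ with the finite Blaschke product
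\[
q(\lambda)=\gamma\lambda^p\,\frac{\lambda^p-c^p}{1-\bar c^{\,p}\lambda^p},
\]
for some $\gamma\in\T$. Consider the equation
\begin{equation}\label{eq-quadratic}
Z^2-g(\lambda)Z+q(\lambda)=0 .
\end{equation}
For $\lambda=0$, both roots vanish. For $\lambda\in\T$, the substitution $Z=Yg/|g|$ turns it into $Y^2-|g|Y+1=0$. By \eqref{eq-two}, the two roots are then distinct and of modulus $1$.

Let $S$ be the compact Riemann surface of an irreducible component of the curve \eqref{eq-quadratic}, so that $\lambda$ and $Z$ are meromorphic functions on $S$. Let $\Sigma$ be a component of $\{|\lambda|<1\}\subset S$. As $\lambda$ is unramified over $\T$, the domain $\Sigma$ is bounded by finitely many analytic curves. The map $\lambda:\Sigma\to\D$ is proper, so it vanishes at some point $s_0$. The function $Z$ has no pole on $\overline\Sigma$, because $g$ and $q$ have no pole on $\overline\D$. Hence
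\[
F=\big(b_1(\lambda),\ldots,b_p(\lambda),\,Z,\,g(\lambda)-Z\big)
\]
is holomorphic near $\overline\Sigma$. Its last two coordinates are the roots of \eqref{eq-quadratic}. Thus $F(\partial\Sigma)\subset\T^n$ and $F(s_0)=(c,\ldots,c,0,0)$, so that $F(\Sigma)\subset\D^n$. By \eqref{eq-mobius}, the sum of the coordinates of $F$ equals $pc$.

Let $\pi:\D\to\Sigma$ be a universal covering map with $\pi(0)=s_0$, and set $\psi=F\circ\pi$. If $M$ is an automorphism of $\D$, then $-\log|M\circ F_j|$ vanishes on $\partial\Sigma$, so it is a finite sum of Green functions $G_\Sigma(\cdot,s)$. Myrberg's formula \cite[Chapter XI]{Tsuji} states that
\[
G_\Sigma(\pi(z),s)=\sum_{\pi(\alpha)=s}\log\Big|\frac{1-\bar\alpha z}{z-\alpha}\Big|,\qquad z\in\D .
\]
Therefore $M\circ\psi_j$ is a Blaschke product, and $\psi$ is a Blaschke disc.
\end{proof}

\begin{proof}[Proof of assertions (1) and (2) of the main theorem]
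Upon multiplying $f$ by a constant slightly less than $1$, we may assume that $\|f\|_\infty<1-2/n$. Set
\[
x=\frac n{n-2}\,(f,\ldots,f,0,0)\quad\text{and}\quad U=\Big\{(a,\xi):\ \Big|a-\frac{\xi_1+\cdots+\xi_n}n\Big|<\ve\Big\}.
\]
Every point of $R(f,x)$ has the form $(a,(c,\ldots,c,0,0))$, with $|c|<1$ and $(n-2)c=na$. By Lemma \ref{lem-model}, it belongs to $\widehat U$. Theorem \ref{thm-abstract} now provides Blaschke products $B_j$ whose mean is within $\ve$ of $f$, and such that $B_j\in x_j+\COP\subset X$. Letting $n\to\infty$ gives the statement on the convex hull. If $f\in\COP$, then $x\in\COP^n$, and assertion (4) of Theorem \ref{thm-abstract} applies.
\end{proof}

\subsection{Optimality of the constant}

The obstruction is the following rigidity property.

\begin{lemma}\label{lem-rigid}
Let $n\geq2$, let $I_1,\ldots,I_n$ be inner functions, and let $g=I_1+\cdots+I_n$. If $\inf_\D|g|>n-2$, then $g$ is constant.
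\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ such that $|g|\geq n-2+\delta$. For each $j$, almost everywhere on $\T$,
\[
\operatorname{Re}\frac{I_j\bar g}{|g|}=|g|-\sum_{k\neq j}\operatorname{Re}\frac{I_k\bar g}{|g|}\geq\delta-1 .
\]
The boundary values of $I_j/g\in H^\infty$ thus belong to the annular sector
\[
K=\{\xi\in\C:\ 1/n\leq|\xi|\leq1/\delta,\ \operatorname{Re}\xi\geq(\delta-1)|\xi|\}.
\]
This compact set has connected complement and does not contain $0$. By Runge's theorem, there is a polynomial $Q$ with $Q(0)=1$ and $|Q|\leq1/2$ on $K$. Then $|Q(I_j/g)|\leq1/2$ on $\D$, so $I_j/g$ is bounded away from $0$. Hence $I_j$ is an invertible inner function, that is, a constant.
\end{proof}

\begin{proof}[Proof of assertion (3) of the main theorem]
Let $n\geq2$ and $t>0$. The polynomial $f(z)=1-2/n+2t+tz$ belongs to $X$ and has norm $1-2/n+3t$. Any function of $H^\infty$ sufficiently close to $f$ is non-constant, and the infimum of its modulus exceeds $1-2/n$. By Lemma \ref{lem-rigid}, it is not a mean of $n$ inner functions.
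\end{proof}

\section{Variations and extensions}

\subsection{Hyperbolic contractions}

For $0<\kappa\leq1$, let $\mathcal S_\kappa$ be the set of all $f$ in the closed unit ball of $H^\infty$ such that $Df\leq\kappa(1-|f|^2)$. Apart from the unimodular constants, these are the holomorphic self-maps of $\D$ that are $\kappa$-Lipschitz for the hyperbolic metric; see \cite{Nicolau} for a recent study. The set $\mathcal S_\kappa$ is closed, and it is convex since $1-|\xi|^2$ is a concave function of $\xi$. Marshall's theorem is the case $\kappa=1$ of the first assertion below. The second one strengthens Carath\'eodory's theorem on locally uniform approximation by Blaschke products.

\begin{theorem}
\begin{enumerate}
\item For every $\kappa\in(0,1]$, the set $\mathcal S_\kappa$ is the uniformly closed convex hull of the Blaschke products that it contains.
\item If $f\in H^\infty$, $\|f\|_\infty<1$ and $\ve>0$, there exists a Blaschke product $B$ such that $B-f\in\BB_0$ and $\|B-f\|_{\BB}\leq\ve$.
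\end{enumerate}
\end{theorem}

\begin{proof}
Let $\|f\|_\infty<1$ and $n\geq1$. Take $x=(f,\ldots,f)$ and $U=\{(a,\xi):|na-\xi_1-\cdots-\xi_n|<2\}$. By \eqref{eq-mobius} and \eqref{eq-two} with $p=n$, the Blaschke discs $(b_1,\ldots,b_n)$ show that $R(f,x)\subset\widehat U$. Theorem \ref{thm-abstract} gives Blaschke products $B_j$ as in (2), which moreover satisfy
\[
D^*B_j\leq D^*f+\ve\quad\text{and}\quad\Big\|f-\frac{B_1+\cdots+B_n}n\Big\|_\infty\leq\frac2n .
\]
If now $f\in\mathcal S_\kappa$ and $0<s<1$, then $D^*(sf)\leq s\kappa$. We apply the above to $sf$ with $\ve=(1-s)\kappa$, and let $n\to\infty$ and $s\to1$ to obtain (1).
\end{proof}

\subsection{Quotients of Blaschke products}

The Douglas--Rudin approximation of unimodular functions can also be achieved with strongly contracting Blaschke products.

\begin{cor}
Let $\vp\in L^\infty$ be unimodular and let $\ve>0$. There exist Blaschke products $B_1$ and $B_2$, whose hyperbolic derivatives are at most $\ve$ on $\D$ and tend to $0$ at the boundary, such that $\|\vp-B_1/B_2\|_\infty\leq\ve$.
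\end{cor}

\begin{proof}
Apply Theorem \ref{thm-abstract} with $f=\vp$, $x=(0,0)$ and $U=\{(a,\xi):|\xi_1-a\xi_2|<\ve\}$. For $a\in\T$, the required Blaschke disc is $\lambda\mapsto(a\lambda,\lambda)$.
\end{proof}

\subsection{The ball algebra}

Let $\B_N$ be the Euclidean unit ball of $\C^N$, and let $\sigma$ be the normalised measure on its boundary $\Sph_N$. The Bloch norm and the space $\BB_0(\B_N)$ are defined as in the disc, with $f'$ replaced by the radial derivative $\sum_kz_k\,\partial f/\partial z_k$. The algebra $A$ of functions holomorphic on $\B_N$ and continuous on its closure is contained in $\BB_0(\B_N)$.

We shall use Aleksandrov's theorem \cite{Aleksandrov,RudinCBMS}: every positive continuous function on $\Sph_N$ is almost everywhere the boundary modulus of a bounded holomorphic function vanishing at $0$.

\begin{theorem}
Let $n\geq3$. Every $f\in A$ with $\|f\|_\infty\leq1-2/n$ is a uniform limit of means of $n$ inner functions belonging to $\BB_0(\B_N)$. The constant is optimal.
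\end{theorem}

\begin{proof}
Optimality is proved exactly as in the disc. Assume that $\|f\|_\infty<1-2/n$, and let $U$ be as in the proof of the main theorem. We claim that if $x\in A^n$ satisfies $(f,x)(\Sph_N)\subset\widehat U$ and if $0<\delta<1$, then there exists $y\in A^n$, arbitrarily close to $x$ in the Bloch norm, such that $(f,y)(\Sph_N)\subset\widehat U$ and $\|y_j\|_2^2>(1-\delta)^4$ for every $j$.

As in the proof of Lemma \ref{lem-step}, \eqref{eq-disc} gives finitely many compact sets $V^i$, whose interiors cover $(f,x)(\Sph_N)$, and polynomial maps $Q^i$ with $Q^i(0)=0$, such that for all $(a,\xi)\in V^i$ and all $j$,
\[
\{a\}\times(\xi+Q^i(\overline\D))\subset\widehat U\quad\text{and}\quad|\xi_j+Q^i_j|>1-\delta\ \text{ on }\T .
\]
By regularity of $\sigma$, there are pairwise disjoint open sets $W^i\subset\Sph_N$ with $(f,x)(W^i)\subset V^i$, and compact sets $C^i\subset W^i$ of total measure greater than $1-\delta$. We discard the indices for which $\sigma(C^i)=0$.

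Let $0<\eta<1$. Choose a bounded holomorphic function $H^i$, with $H^i(0)=0$, whose boundary modulus is a continuous function with values in $[\eta,1]$, equal to $1$ on $C^i$ and to $\eta$ off $W^i$. Let $\Phi$ be given by Theorem \ref{thm-AAN}, and fix $s<1$ such that $\int_\T|\Phi(s\lambda)|^2dm(\lambda)>1-\eta$. By Fubini's theorem, there exists $\gamma_i\in\T$ such that the mean of $|\Phi(s\gamma_iH^i)|^2$ over $C^i$ exceeds $1-\eta$. For $t<1$ close to $1$, the same is true for the function
\[
k^i(z)=\Phi\big(s\gamma_iH^i(tz)\big),
\]
which belongs to $A$. Since $|H^i|$ is dominated by the Poisson integral of its boundary values, we can also ensure that $|k^i|\leq2\eta$ on $\Sph_N\setminus W^i$. Finally, \eqref{eq-comp}, applied on each complex line through $0$, gives $\|k^i\|_{\BB}\leq\eta$.

Set $y=x+\sum_iQ^i\circ k^i$. Then $\|y-x\|_{\BB}\lesssim\eta$, and $(f,y)(\Sph_N)$ lies within $O(\eta)$ of a compact subset of $\widehat U$ that does not depend on $\eta$. Moreover $|k^i|\to1$ in measure on $C^i$ as $\eta\to0$, so that $\liminf_{\eta\to0}\|y_j\|_2^2\geq(1-\delta)^3$. This proves the claim.

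We apply the claim repeatedly, with $\delta\to0$, starting from $x=\frac n{n-2}(f,\ldots,f,0,0)$. The $H^2$ norm is lower semicontinuous for the Bloch norm, so we can choose radii $\rho_k$ as in \eqref{eq-rho}, with this norm in place of $L$, and take increments as small as in the proof of Theorem \ref{thm-abstract}. The resulting sequence converges in $\BB_0(\B_N)^n$ to a map $I$ with $\|I_j\|_\infty\leq1$ and $\|I_j\|_2=1$. Each $I_j$ is therefore inner. As before, the convergence also holds in $H^2$, and so $(f,I)\in\overline U$ almost everywhere on $\Sph_N$.
\end{proof}

For $N\geq2$, we do not know whether $A$ can be replaced by the algebra of all bounded functions in $\BB_0(\B_N)$.

\end{document}
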